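\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{quest}{Question}[section]

\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Volume and degree of foliations in spheres]{Volume and degree of singular Riemannian foliations in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a singular Riemannian foliation of a round sphere with closed leaves and $m$-dimensional leaf space $X$ is defined by polynomials of degree at most $\vol(\sphere^m)/\vol(X)$. In fact, every leaf is the zero set of a single nonnegative basic polynomial of at most this degree, and this bound is optimal.
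\end{abstract}

\maketitle

\section{Introduction}

By a theorem of M\"unzner \cite{Mun}, an isoparametric family of hypersurfaces with $g$ principal curvatures in a round sphere consists of level sets of a polynomial of degree $g$. The leaf space of the family is an interval of length $\pi/g$, so the degree can be read off from the size of the quotient. A classical theorem of Noether \cite{Noe} has the same form. The invariants of a finite group $\Gamma\subset O(n+1)$ are generated in degree at most $|\Gamma|$, and $|\Gamma|$ is the ratio of the volumes of $\sphere^n$ and $\sphere^n/\Gamma$.

Lytchak and Radeschi \cite{LR} proved that the leaves of any singular Riemannian foliation of $\sphere^n$ with closed leaves are the fibers of a polynomial map. Mendes and Radeschi \cite{MR1} extended this to \emph{manifold submetries}, that is, to decompositions into equidistant, possibly disconnected, closed submanifolds. Lin, Mendes and Radeschi \cite{LMR2} recently replaced the sphere by any compact normal homogeneous space. These proofs rest on approximation and on Hilbert's basis theorem, and give no bound for the degrees. We show that the degrees are controlled by the volume of the leaf space $X$, as in the two classical cases. Recall that a function is \emph{basic} if it is constant on the leaves.

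\begin{thm}\label{T:main}
Let $\fol$ be a singular Riemannian foliation of $\sphere^n$ with closed leaves or, more generally, the decomposition into the fibers of a manifold submetry. Set $X=\sphere^n/\fol$, $m=\dim X$ and
\[
N=\frac{\vol(\sphere^m)}{\vol(X)}.
\]
\begin{enumerate}
\item For every leaf $L$ there is a basic polynomial of degree at most $N$ which vanishes on $L$ and is positive on $\sphere^n\setminus L$.
\item There is a polynomial map $\rho:\RR^{n+1}\to\RR^{2m+1}$ of degree at most $N$ whose nonempty fibers in $\sphere^n$ are exactly the leaves. It induces a homeomorphism from $X$ onto $\rho(\sphere^n)$.
\end{enumerate}
\end{thm}

The bound does not involve $n$, and it cannot be improved. In (1), degree $N$ is necessary for every isoparametric hypersurface. In (2), it is necessary for cyclic groups of rotations. For connected leaves, the bound in (2) is optimal up to a factor of at most $2$. These examples are discussed in Subsection \ref{S:examples}.

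Let $A\subset \RR[x_0,\dots,x_n]$ be the ring of polynomials which are constant on the leaves and on their dilates. It contains $|x|^2$ and is preserved by the Euclidean Laplacian. Subalgebras with these two properties are called \emph{Laplacian algebras}. Each of them contains all polynomials that are constant on its common level sets \cite[Theorem A]{MR2}. Thus Theorem \ref{T:main} gives at once:

\begin{cor}\label{C:laplace}
The ring $A$ is the smallest Laplacian algebra containing the elements of $A$ of degree at most $N$.
\end{cor}

Without the help of the Laplacian, we obtain Noether's bound up to normalization:

\begin{thm}\label{T:ring}
Let $B\subset A$ be the subalgebra generated by the elements of degree at most $N$. Then $A$ is the integral closure of $B$ in the field of fractions of $B$. Moreover, $A$ is generated in degree at most $(m+1)N$.
\end{thm}

Our method also makes the algebraicity theorem of \cite{LMR2} effective. Let $M$ be a normal homogeneous space of a compact connected Lie group $G$, equivariantly embedded in the unit sphere of an orthogonal representation. Let $\Lambda$ be the largest norm of a weight of this representation, and let $c_G$ be the norm of the half-sum of the positive roots.

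\begin{thm}\label{T:normal}
Let $M\to X$ be a manifold submetry, $n=\dim M$, $m=\dim X$, and
\begin{equation}\label{E:N}
N=\Lambda^{n-m}\cdot\frac{\vol(M)}{\vol(\sphere^n)}\cdot\frac{\vol(\sphere^m)}{\vol(X)}.
\end{equation}
Then every fiber is the zero set in $M$ of a nonnegative polynomial of degree at most $N$. The basic eigenfunctions of the Laplacian with eigenvalues at most $(\Lambda N+c_G)^2$ separate the fibers.
\end{thm}

The closest earlier result is the Weyl law for the basic spectrum of Lin, Mendes and Radeschi \cite{LMR1}. For singular Riemannian foliations in spheres it expresses $\vol(X)$ through the Hilbert series of $A$. We use one half of this law and include a proof which covers submetries. For representations of reductive groups there are degree bounds in terms of the weights and the dimension, due to Popov and Derksen, see \cite{Der}, \cite{DK}. Cui \cite{Cui} shows that finite generation of the smallest Laplacian algebra containing a given polynomial is uniform in the dimension and the degree. We are not aware of an earlier proof of Theorem \ref{T:main}, even for the orbits of a compact connected group.

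The proof has two steps. First, we deduce from the basic spectrum that each principal leaf is Zariski dense in a variety of degree at most $N$. Such a variety is cut out by polynomials of degree at most $N$, but the sum of their squares has twice this degree. The main tool is the following statement, which avoids this loss. We regard $\sphere^d$ as the set of real points of the quadric $Q=\{z_0^2=z_1^2+\dots+z_{d+1}^2\}\subset\CC\PP^{d+1}$.

\begin{thm}\label{T:positive}
Let $Z\subset Q$ be a subvariety of pure dimension and of degree $\delta$ which is invariant under complex conjugation. Then there is a real polynomial of degree at most $\delta$ which vanishes on $Z\cap\sphere^d$ and is positive on $\sphere^d\setminus Z$.
\end{thm}

Two natural refinements are not settled in this paper.

\begin{quest}
If the leaves in Theorem \ref{T:main} are connected and not all of them are points, can $\rho$ be chosen of degree at most $N/2$? Is the ring $A$ always generated in degree at most $N$?
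\end{quest}

\section{Preliminaries}

Throughout, $M$ is a compact normal homogeneous space of dimension $n\geq 1$. Thus $M$ is a quotient of a compact connected Lie group $G$ with a bi-invariant metric. We fix an equivariant embedding $M\subset\sphere^d\subset\RR^{d+1}$, which need not be isometric. The main case is $M=\sphere^n$, $d=n$, $G=SO(n+1)$. There $\Lambda=1$, and \eqref{E:N} is the number $N$ of Theorem \ref{T:main}.

An eigenfunction of the Laplacian on $M$ with eigenvalue $\omega^2$, $\omega\geq 0$, is said to have \emph{frequency} $\omega$. We write $E_s$ for the span of the eigenfunctions of frequency at most $s$. The finite sums of eigenfunctions are exactly the restrictions of polynomials to $M$, see \cite[Section 2.2]{LMR2}.

\begin{lem}\label{L:product}
If $\varphi\in E_s$ and $h$ is a polynomial of degree at most $k$, then $\varphi h\in E_{s+\Lambda k+c_G}$.
\end{lem}

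\begin{proof}
On an irreducible $G$-submodule of $C^\infty(M,\CC)$ with highest weight $\lambda$, the Laplacian acts by the Casimir eigenvalue, which lies between $|\lambda|^2$ and $(|\lambda|+c_G)^2$. Hence all weights of $E_s$ have norm at most $s$. The weights of the space of polynomials of degree at most $k$ have norm at most $\Lambda k$. So the module generated by $\varphi h$ has weights of norm at most $s+\Lambda k$, and the claim follows.
\end{proof}

A \emph{manifold submetry} $\sigma:M\to X$ is a map onto a metric space which sends closed balls onto closed balls of the same radius, and each of whose fibers is a smooth submanifold of pure dimension. We call the fibers \emph{leaves} and write $L_p$ for the leaf through $p$. The quotient map of a singular Riemannian foliation with closed leaves is an example. The Hausdorff distance between $L_p$ and $L_q$ equals the distance between $\sigma(p)$ and $\sigma(q)$.

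We refer to \cite{KL} and \cite{MR1} for the following facts. The space $X$ has integer dimension $m$, and $\vol(X)$ denotes its $m$-dimensional Hausdorff measure. (If $X$ is a point, then $\vol(X)=1$ and $\vol(\sphere^0)=2$.) There are open dense subsets of full measure $X_0\subset X$ and $M_0=\sigma^{-1}(X_0)$ such that $\sigma:M_0\to X_0$ is a Riemannian submersion. The leaves in $M_0$ are called \emph{principal}. They have dimension $\ell=n-m$.

For $p\in M_0$, let $[f](p)$ be the mean value of $f$ over $L_p$. The operator $f\mapsto[f]$ is the orthogonal projection of $L^2(M)$ onto the basic functions. If $f$ is smooth, then $[f]$ extends smoothly to $M$, and $[\Delta f]=\Delta[f]$. This is proved in \cite{LR}, \cite{MR1} for spheres and in \cite[Theorem B and Section 4]{LMR2} in general. In particular, averaging preserves every eigenspace and sends polynomials to polynomials. On $\sphere^n$ it does not increase the degree.

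Every leaf $L$ is a Hausdorff limit of principal leaves. Therefore, for smooth $f$, the function $[f]$ is constant on $L$ and
\begin{equation}\label{E:minmax}
\min_L f\ \leq\ [f]\big|_L\ \leq\ \max_L f .
\end{equation}
Together with the theorem of Weierstrass, this shows as in \cite{LR} that basic polynomials of unrestricted degree separate the leaves.

\section{Degree of the principal leaves}

\subsection{The basic spectrum}
Choose an orthonormal basis of $L^2(M)$ consisting of eigenfunctions, each of which is basic or has average zero. Let $\varphi_0,\varphi_1,\dots$ be the basic ones, and let $\omega_j$ be the frequency of $\varphi_j$. The next lemma is the part of the Weyl law of \cite{LMR1} that we need.

\begin{lem}\label{L:trace}
We have
\[
\liminf_{\eps\to 0}\ \eps^m\sum_j e^{-\eps\omega_j}\ \geq\ \frac{2\vol(X)}{\vol(\sphere^m)}.
\]
\end{lem}

\begin{proof}
Let $k_s(x,y)>0$ be the heat kernel of $M$. Its eigenfunction expansion converges uniformly. Hence, for $x\in M_0$, the mean value of $k_s(x,\cdot)$ over $L_x$ is $\sum_je^{-s\omega_j^2}\varphi_j(x)^2$. Thus
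\[
\Theta(s):=\sum_j e^{-s\omega_j^2}=\int_{M_0}\frac{1}{\vol(L_x)}\Big(\int_{L_x}k_s(x,y)\,dy\Big)dx .
\]
As $s\to0$, the functions $(4\pi s)^{n/2}k_s(x,\exp_x(\sqrt s\,v))$ converge to $e^{-|v|^2/4}$, locally uniformly in $v\in T_xM$, see \cite[Chapter 2]{BGV}. Since $L_x$ is a smooth submanifold of dimension $\ell$, we get
\[
\liminf_{s\to0}\ (4\pi s)^{m/2}\int_{L_x}k_s(x,y)\,dy\ \geq\ (4\pi)^{-\ell/2}\int_{\RR^\ell}e^{-|v|^2/4}dv=1 .
\]
By the lemma of Fatou and the coarea formula,
\[
\liminf_{s\to0}\ (4\pi s)^{m/2}\Theta(s)\ \geq\ \int_{M_0}\frac{dx}{\vol(L_x)}=\vol(X).
\]
Now use the identity $e^{-a}=\int_0^\infty e^{-sa^2}d\nu(s)$, where $a\geq 0$ and $d\nu=(4\pi)^{-1/2}s^{-3/2}e^{-1/(4s)}ds$. It gives $\sum_je^{-\eps\omega_j}=\int\Theta(\eps^2s)\,d\nu(s)$. Applying the lemma of Fatou once more, we see that the lower limit in question is at least
\[
\vol(X)\int_0^\infty(4\pi s)^{-m/2}d\nu(s)=\vol(X)\,\frac{\Gamma(\frac{m+1}2)}{\pi^{(m+1)/2}}=\frac{2\vol(X)}{\vol(\sphere^m)}.\qedhere
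\]
\end{proof}

For the full spectrum, the classical Weyl law gives
\begin{equation}\label{E:weyl}
\lim_{\eps\to0}\ \eps^n\sum_\omega e^{-\eps\omega}=\frac{2\vol(M)}{\vol(\sphere^n)},
\end{equation}
where $\omega$ runs through all frequencies of $M$, with multiplicities.

\subsection{Counting products}
There is only limited room in $E_s$ for products of basic functions with functions on a leaf. This bounds the degree of the leaf.

\begin{prop}\label{P:degree}
The Zariski closure $Z\subset\CC\PP^{d+1}$ of a principal leaf $L$ has pure dimension $\ell$ and degree at most $N$.
\end{prop}

\begin{proof}
Choose real polynomials $h_1,h_2,\dots$, of degrees $k_1,k_2,\dots$, with the following property. For each $k$, those of degree at most $k$ restrict to a basis of the space of restrictions to $L$ of all polynomials of degree at most $k$. The dimension of this space is the Hilbert function of $Z$. So, if $e$ is the dimension and $\delta$ the degree of $Z$, then
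\begin{equation}\label{E:hilb}
\lim_{t\to 1}\ (1-t)^e\sum_it^{k_i}=\delta .
\end{equation}
Each irreducible component of $Z$ contains a nonempty open subset of $L$, and therefore has dimension at least $\ell$.

We claim that the products $\varphi_jh_i$ are linearly independent on $M$. Suppose that $\sum_{i=1}^ra_ih_i=0$, where each $a_i$ is a finite linear combination of the $\varphi_j$. Choose $x_1,\dots,x_r\in L$ with $\det(h_i(x_k))\neq0$. Every leaf close to $L$ contains points close to $x_1,\dots,x_r$, so $h_1,\dots,h_r$ are linearly independent on it. Since the $a_i$ are constant on leaves, they vanish near $L$. Being analytic, they vanish on $M$. This proves the claim.

By Lemma \ref{L:product}, the number of pairs $(i,j)$ with $\omega_j+\Lambda k_i+c_G\leq s$ is thus at most $\dim E_s$. Integrating this inequality against $\eps e^{-\eps s}ds$, we obtain
\[
e^{-\eps c_G}\Big(\sum_je^{-\eps\omega_j}\Big)\Big(\sum_ie^{-\eps\Lambda k_i}\Big)\leq\sum_\omega e^{-\eps\omega}.
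\]
Let $\eps\to0$ and use Lemma \ref{L:trace}, \eqref{E:weyl} and \eqref{E:hilb}. The orders of growth give $m+e\leq n$. Hence all components of $Z$ have dimension $\ell$. The leading coefficients give
\[
\frac{2\vol(X)}{\vol(\sphere^m)}\cdot\frac{\delta}{\Lambda^{\ell}}\leq\frac{2\vol(M)}{\vol(\sphere^n)},
\]
which says that $\delta\leq N$.
\end{proof}

\section{Nonnegative equations}

\subsection{The sign of the Chow form}
Let $Z\subset Q$ be a nonempty subvariety of pure dimension $\ell$ and degree $\delta$, invariant under conjugation. We write linear forms on $\CC^{d+2}$ as pairs $u=(\tau,\xi)$, where $u(z)=\tau z_0+\sum_{a\geq 1}\xi_az_a$. A point $x\in\sphere^d$ is identified with $(1,x)$.

The \emph{Chow form} of $Z$ is a polynomial $C(u_0,\dots,u_\ell)$ in $\ell+1$ linear forms, see \cite[Chapter 3]{GKZ}. It is homogeneous of degree $\delta$ in each $u_i$, and it does not change if a multiple of one argument is added to another. It vanishes exactly if $u_0,\dots,u_\ell$ have a common zero on $Z$. It is unique up to a scalar, so we may assume that its coefficients are real.

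Let $\Omega$ be the open set of real tuples $(u_0,\dots,u_\ell)$ such that $u_0$ is positive on $\sphere^d$.

\begin{lem}\label{L:sign}
The Chow form does not change sign on $\Omega$.
\end{lem}

\begin{proof}
Take a tuple in $\Omega$ at which $C\neq0$, and let only its $i$-th entry $u$ vary. The set $Z'$ of common zeros on $Z$ of the other entries is finite, since otherwise every hyperplane would meet it. As a polynomial in $u$, the form $C$ vanishes exactly on the hyperplanes $\{u(z)=0\}$ with $z\in Z'$. Thus it is a constant multiple of $\prod_{z\in Z'}u(z)^{m_z}$ for some exponents $m_z$.

Since $C$ is real, conjugate points have equal exponents. So the nonreal points contribute a nonnegative factor. The real points of $Z'$ lie in $\sphere^d$. If $i\geq1$, there are none, because $u_0$ has no zero on $\sphere^d$. If $i=0$, they contribute a positive factor. Hence $C$ does not take opposite signs at two tuples of $\Omega$ which differ in one entry.

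Suppose now that $C(u)C(v)<0$ for some $u,v\in\Omega$. After a small perturbation, $C$ is nonzero at all the tuples $(v_0,\dots,v_i,u_{i+1},\dots,u_\ell)$. These lie in $\Omega$ and lead from $u$ to $v$ by changing one entry at a time. This is a contradiction.
\end{proof}

We normalize $C$ to be nonnegative on the closure of $\Omega$. If $\ell\geq1$, then replacing $u_1$ by $-u_1$ shows that $\delta$ is even.

\subsection{Averaging the Chow form}
For $x\in\sphere^d$ and $\xi\in\RR^{d+1}$, consider the linear forms
\[
u_x=(1,-x),\qquad v_{x,\xi}=(-\scal{\xi,x},\xi).
\]
Both vanish at $x$, and $u_x$ is positive on $\sphere^d\setminus\{x\}$. Let $\xi^1,\dots,\xi^\ell$ be independent standard Gaussian vectors in $\RR^{d+1}$, and define $P(x)$ as the expected value
\[
P(x)=\mathbb E\ C(u_x,v_{x,\xi^1},\dots,v_{x,\xi^\ell}).
\]
Although all arguments of $C$ depend on $x$, only the first one contributes to the degree:

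\begin{lem}\label{L:lower}
The function $P$ is the restriction to $\sphere^d$ of a polynomial of degree at most $\delta$.
\end{lem}

\begin{proof}
This is clear for $\ell=0$. Otherwise write $\delta=2k$. The Gaussian mean of a homogeneous polynomial $f$ of degree $2k$ equals $\Delta^kf/(2^kk!)$. Fix $x$. By the chain rule,
\[
P(x)=(2^kk!)^{-\ell}\,D_1^k\cdots D_\ell^k\,C(u_x,\cdot,\dots,\cdot),
\]
where $D_i$ is the operator with constant coefficients
\[
D=\sum_{a\geq 1}(\partial_{\xi_a}-x_a\partial_\tau)^2
\]
acting on the argument $u_i=(\tau,\xi)$. Put $\square=\sum_a\partial_{\xi_a}^2-\partial_\tau^2$. Since $|x|=1$, we have
\[
D=\square+2\,\partial_\tau\Big(\partial_\tau-\sum_ax_a\partial_{\xi_a}\Big).
\]
The operator in parentheses is the derivative in the direction $u_x$. It annihilates $C(u_x,\cdot,\dots,\cdot)$, since adding a multiple of $u_x$ to $u_i$ does not change this polynomial. All these operators commute, so each $D_i$ may be replaced by $\square_i$. Therefore
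\[
P(x)=(2^kk!)^{-\ell}\big(\square_1^k\cdots\square_\ell^k\,C\big)(u_x).
\]
Here $\square_1^k\cdots\square_\ell^k\,C$ is a homogeneous polynomial of degree $\delta$ in $u_0$ alone, and its coefficients do not depend on $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:positive}]
Discard the irreducible components of $Z$ without real points. This changes neither $Z\cap\sphere^d$ nor the invariance under conjugation, and it does not increase the degree. If nothing remains, take the constant $1$. Otherwise consider the function $P$ above. By Lemma \ref{L:sign}, it is the mean of a nonnegative function. If $x\in Z$, then $x$ is a common zero of all the arguments of $C$, so $P(x)=0$.

Let $x\in\sphere^d\setminus Z$. Each component of $Z$ contains a point of $\sphere^d\setminus\{x\}$, and $u_x$ does not vanish there. Hence $Z\cap\{u_x=0\}$ has dimension $\ell-1$, and is empty if $\ell=0$. The only common zero of all the forms $v_{x,\xi}$ is $x$. So $\ell$ generic such forms have no common zero on $Z\cap\{u_x=0\}$. The nonnegative polynomial in $\xi^1,\dots,\xi^\ell$ whose mean is $P(x)$ is therefore nonzero, and $P(x)>0$. Lemma \ref{L:lower} completes the proof.
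\end{proof}

\subsection{Arbitrary leaves}
We do not bound the degree of the Zariski closure of a singular leaf. We use instead a possibly larger variety with the same points in $M$.

\begin{prop}\label{P:leaf}
For every leaf $L$ there is a polynomial $P$ of degree at most $N$ which vanishes on $L$ and is positive on $M\setminus L$.
\end{prop}

\begin{proof}
Choose principal leaves $L_i$ converging to $L$. Their Zariski closures $Z_i\subset Q$ are invariant under conjugation. By Proposition \ref{P:degree}, they have pure dimension $\ell$ and degree at most $N$. By the compactness theorem for such varieties (\cite{Bis}, cf.\ \cite[Chapter 4]{GKZ}), a subsequence converges in the Hausdorff metric to a variety $Z$ of pure dimension $\ell$ and degree at most $N$. This variety lies in $Q$, is invariant under conjugation and contains $L$.

We claim that $Z\cap M=L$. Let $z\in Z\cap M$, and choose $z_i\in Z_i$ converging to $z$. For large $i$, the points $z_i$ lie in the affine chart $\CC^{d+1}$. Let $f$ be a polynomial which is basic on $M$. It is constant on $L_i$, hence on $Z_i\cap\CC^{d+1}$. Thus $f(z)=\lim f(z_i)=\lim f(L_i)=f(L)$. Since basic polynomials separate the leaves, $z\in L$.

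Now apply Theorem \ref{T:positive} to $Z$.
\end{proof}

By \eqref{E:minmax}, the basic function $[P]$ also vanishes on $L$ and is positive on $M\setminus L$. By Lemma \ref{L:product}, it lies in $E_{\Lambda N+c_G}$. Its components in the eigenspaces are basic, so Theorem \ref{T:normal} follows. For $M=\sphere^n$, the polynomial $[P]$ has degree at most $N$, which proves part (1) of Theorem \ref{T:main}.

For part (2), take a basis of the space of basic polynomials of degree at most $N$ on $\sphere^n$. By (1), it defines a map to some $\RR^k$ whose nonempty fibers are the leaves. The differential of this map has rank at most $m$, so the image is a semi-algebraic set of dimension at most $m$. The directions of its secants form a semi-algebraic set of dimension at most $2m$. Hence a generic linear map $\RR^k\to\RR^{2m+1}$ is injective on the image. Let $\rho$ be the composition. It induces a continuous injection of the compact space $X$, which is a homeomorphism onto its image. This finishes the proof of Theorem \ref{T:main}.

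\subsection{Sharpness}\label{S:examples}
For an isoparametric family with $g$ principal curvatures we have $X=[0,\pi/g]$ and $N=2g$. A normal great circle meets a regular leaf $L$ in $2g$ points. A polynomial which vanishes on $L$ and is positive elsewhere restricts to a nonzero trigonometric polynomial on this circle, with $2g$ zeros of order at least two. So its degree is at least $2g=N$.

Let $\mathbb Z_k$ act on $\CC\oplus\RR^{n-1}$ by rotations of the first factor. Then $N=k$. All invariants of degree less than $k$ are polynomials in $|z|^2$ and the coordinates of $\RR^{n-1}$. So $N$ cannot be lowered in Theorem \ref{T:main}(2), or in the first statement of Theorem \ref{T:ring}.

Finally, let the circle act on $\sphere^3\subset\CC^2$ with coprime positive weights $a,b$. Integrating the reciprocal of the length of the orbits gives
\[
\vol(X)=\pi\int_0^1\frac{ds}{\sqrt{a^2s+b^2(1-s)}}=\frac{2\pi}{a+b},
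\]
so $N=2(a+b)$. The invariants of degree less than $a+b$ are polynomials in $|z|^2$ and $|w|^2$. Thus degree $N/2$ is needed to separate the leaves, as it is for isoparametric families.

\section{The ring of basic polynomials}

In this section $M=\sphere^n$ and $R=\RR[x_0,\dots,x_n]$. Averaging over the leaves and their dilates is an $A$-linear projection $[\,\cdot\,]:R\to A$ which preserves the grading, and $A$ is finitely generated \cite{LR}, \cite{MR1}. Let $K\subset F$ be the fields of fractions of $A\subset R$. Averaging extends to a $K$-linear map from $K\cdot R\subset F$ to $K$. In particular, $A=R\cap K$, so $A$ is integrally closed in $K$.

Let $H(t)$ be the Hilbert series of $A$. The basic harmonic polynomials have the generating series $(1-t^2)H(t)$, and a harmonic polynomial of degree $k$ has frequency at least $k$. Thus Lemma \ref{L:trace} gives
\begin{equation}\label{E:series}
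\liminf_{t\to1}\ (1-t)^{m+1}H(t)\geq 1/N .
\end{equation}
Hence $\dim A\geq m+1$. Equality holds, since the differentials of the elements of $A$ span a space of dimension at most $m+1$ at each point. So $F$ has transcendence degree $\ell$ over $K$.

Let $\xi=(\xi_0,\dots,\xi_\ell)$ be a generic tuple of real linear forms on $\RR^{n+1}$. By Noether normalization and the theorem of the primitive element, $K\cdot R$ is finite over $K[\xi]$, and $F=K(\xi)$. Let $\mathfrak p$ be the kernel of the graded homomorphism $A[T_0,\dots,T_\ell]\to R$ which sends $T_i$ to $\xi_i$. Here the $T_i$ have degree one.

\begin{lem}\label{L:relation}
The ideal $\mathfrak p$ is generated by one homogeneous element $h_\xi$ of total degree at most $N$. This element is irreducible in $K[T]$.
\end{lem}

\begin{proof}
We regard elements of $A[T]\subset R[T]$ as polynomials in $(y,T)\in\RR^{n+1}\times\RR^{\ell+1}$. The ideal $\mathfrak pK[T]$ is a prime of height one. It is generated by an irreducible polynomial $h_0$, which we may take to be a homogeneous element of $\mathfrak p$. Divide $h_0$ by the greatest common divisor in $R$ of its coefficients, and call the result $h\in R[T]$. By the lemma of Gauss, $h$ divides every element of $\mathfrak p$ in $R[T]$. The main point is to show that the coefficients of $h$ are basic.

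Since $F=K(\xi)$, there are $a\in A[T]\setminus\mathfrak p$ and $b=(b_0,\dots,b_n)\in A[T]^{n+1}$ such that $ax_i$ and $b_i$ become equal in $R$ when $\xi$ is substituted for $T$. Then $|b|^2-|y|^2a^2$ and $\xi_j(b)-T_ja$ lie in $\mathfrak p$. Thus, at any real point $(y,T)$ with $h=0$ and $a\neq0$, the real vector $x=b/a$ satisfies $|x|=|y|$ and $\xi(x)=T$. In particular, such a point lies outside of the open set
\[
U=\{(y,T):\ \|\xi\|\,|y|<|T|\},
\]
where $\|\xi\|$ is the operator norm. So $a$ vanishes on $U\cap\{h=0\}$.

Suppose that $h$ changes sign on a connected component of $U$. Then so does an irreducible factor $h_1$ of $h$. The zero set of $h_1$ in $U$ then has codimension one, and it follows that $h_1$ divides $a$, see \cite[Section 4.5]{BCR}. The factor $h_1$ involves $T$, since the coefficients of $h$ are coprime. But $a$ and $h_0$ are coprime in $K[T]$, hence in $F[T]$. This is a contradiction.

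Fix $T\neq0$ with $h(\cdot,T)\neq0$. We have shown that $h(\cdot,T)$ does not change sign on a ball around the origin, so its average is nonzero. Hence some coefficient $c$ of $h$ has $[c]\neq0$. The ratios of the coefficients of $h$ lie in $K$. So averaging the coefficients gives $[h]=([c]/c)\,h$. Since the coefficients of $h$ are coprime, $[c]/c$ is a polynomial. It has degree zero, so it is a nonzero constant. Thus $h\in A[T]$, and $h\in\mathfrak p$.

Any $f\in\mathfrak p$ can be written as $f=hf'$ with $f'\in R[T]$, and then $f=h[f']$. So $h_\xi=h$ generates $\mathfrak p$. Let $D$ be its total degree. Since $A[T]/(h)$ embeds into $R$, we have
\[
\frac{(1-t^D)H(t)}{(1-t)^{\ell+1}}\leq\frac1{(1-t)^{n+1}}\qquad\text{for }0<t<1 .
\]
Letting $t\to1$ and using \eqref{E:series}, we get $D\leq N$.
\end{proof}

\begin{prop}\label{P:field}
The field of fractions $K'$ of $B$ is equal to $K$.
\end{prop}

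\begin{proof}
Otherwise there are $f\in A$ and an automorphism $\gamma$ of the algebraic closure $\bar K$ which fixes $K'$ and moves $f$. Let $\Phi\subset\bar K^{n+1}$ be the set of all $z$ such that, for each $g\in A$, the value $g(z)$ is the element $g$ of $K$. This is the set of $\bar K$-points of the $K$-algebra $K\cdot R$, so it is a variety of dimension $\ell$. Fix $z\in\gamma(\Phi)$. Then $f(z)=\gamma(f)\neq f$, so $z\notin\Phi$.

For generic $\xi$, the algebra $K\cdot R$ is finite over $K[\xi]$, so $\xi(\Phi)=\{h_\xi=0\}$. By Lemma \ref{L:relation}, the coefficients of $h_\xi$ lie in $B$. Thus $\xi(\Phi)$ is $\gamma$-invariant and contains $\xi(z)$. On the other hand, the directions from $z$ to points of $\Phi$ form a set of dimension at most $\ell$ in projective space. The kernel of a generic $\xi$ has codimension $\ell+1$ and misses this set. Hence $\xi(z)\notin\xi(\Phi)$, a contradiction.
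\end{proof}

The next argument adapts an idea of Popov and Hiss, who bounded the degrees of invariants defining the null cone by the degrees of orbits, cf.\ \cite{Der}, \cite[Section 4.7]{DK}. Let $A_+$ be the ideal of $A$ spanned by the homogeneous elements of positive degree. Let $I\subset A_+$ be the ideal generated by those of degree at most $N$.

\begin{prop}\label{P:finite}
The ring $A$ is a finite module over $B$.
\end{prop}

\begin{proof}
By the graded lemma of Nakayama, it suffices to show that $A_+$ is the only maximal ideal containing $I$. Let $\mathfrak q$ be another one. Choose a discrete valuation ring $\OO$ of $K$ which contains $A$ and whose maximal ideal $\mathfrak m$ satisfies $\mathfrak m\cap A=\mathfrak q$, see \cite[Section 6.3]{HS}. Consider the algebra
\[
S=\OO[w,x_0w,\dots,x_nw]\subset F[w],
\]
graded by the powers of the new variable $w$. Its homogeneous parts are free $\OO$-modules of finite rank. So $\bar S=S/\mathfrak mS$ has the same Hilbert function as $S\otimes_\OO K$, and $\dim\bar S=\ell+1$.

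Some homogeneous $f\in A_+$, of degree $j$ say, lies outside of $\mathfrak q$ and is therefore a unit of $\OO$. The identity $fw^j=f(x_0w,\dots,x_nw)$ shows that the elements $x_iw$ have no common zero on $\operatorname{Proj}\bar S$. So the same holds for $\xi_0w,\dots,\xi_\ell w$, if $\xi$ is generic. By the lemma of Nakayama, $S$ is finite over $\OO[\xi_0w,\dots,\xi_\ell w]$. For reasons of dimension, the latter is a polynomial ring over $\OO$, and so it is integrally closed. The minimal polynomial of $w$ thus has coefficients in this ring, and it is homogeneous. Setting $w=1$, we obtain a relation
\[
1+\sum_{|\alpha|\geq1}c_\alpha\xi^\alpha=0,\qquad c_\alpha\in\OO,
\]
where $1+\sum c_\alpha T^\alpha$ is irreducible in $K[T]$. This polynomial is a scalar multiple of $h_\xi$, so only terms with $|\alpha|\leq N$ occur. Averaging gives $1+\sum c_\alpha[\xi^\alpha]=0$. This is impossible, since all $[\xi^\alpha]$ lie in $I\subset\mathfrak m$.
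\end{proof}

Since $A$ is integrally closed in $K$, the last two propositions prove the first statement of Theorem \ref{T:ring}. For the second we use the Brian\c con--Skoda theorem, in the spirit of \cite{Smi}. We need it in the following form \cite{LS}: if an ideal $J$ of a regular local ring is generated by $r$ elements, then every element integral over $J^r$ lies in $J$. The next result finishes the proof of Theorem \ref{T:ring}.

\begin{prop}
The ring $A$ is generated in degree at most $(m+1)N$.
\end{prop}

\begin{proof}
Put $r=m+1$, and let $f\in A$ be homogeneous of degree $j>rN$. By Proposition \ref{P:finite}, we have $f^s+b_1f^{s-1}+\dots+b_s=0$, where $b_i\in B$ is homogeneous of degree $ij$. The generators of $B$ have degree at most $N$, so $b_i\in I^{ri}$. Thus $f$ is integral over $I^r$.

The localization of $A$ at $A_+$ has dimension $r$ and infinite residue field. So in this ring $I$ is integral over an ideal $J\subset I$ with $r$ generators \cite[Section 8.3]{HS}. Let $R_0$ be the localization of $R$ at the origin. Then $f$ is integral over $(JR_0)^r$, and the Brian\c con--Skoda theorem gives $f\in JR_0\subset IR_0$. Since $IR$ is homogeneous, $f\in IR$. By averaging, $f\in I$. As $j>N$, this expresses $f$ as a sum of products of elements of $A$ of smaller degree.
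\end{proof}

\end{document}
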